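\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Thput}{\mathsf{T}}
\newcommand{\Score}{\mathsf{D}}
\newcommand{\Alg}{\textsc{AnchorSplit}}

\title{Scheduling with a Budget for Gaps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of scheduling as many as possible of $n$ unit jobs, each between its
release time and its deadline, in a schedule with at most $\gamma$ gaps. Chrobak, Golin, Lam and
Nogneng showed that it can be solved in time $O(\gamma n^6)$. We give a short, self-contained proof
of their theorem, made of one exchange lemma and one recurrence. The idea is that an optimal schedule
can always be split either at the end of the current interval or at one of $2n$ slots that depend
only on the release times. The resulting algorithm works on the input as given, accepts arbitrary
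job weights, and runs in time $O((\gamma+1)^2n^5)$. With little extra work we also recover their
bounds of $O(n^7)$ for minimizing the number of gaps at a prescribed throughput and $O(n^5)$ for
maximizing the number of gaps.
\end{abstract}


\section{Introduction}
\label{sec:intro}

This note concerns one processor, $n$ unit jobs with release times and deadlines, and a limit on how
many times the processor may pause.

Pauses, or \emph{gaps}, matter in power management, because a processor that goes to sleep pays to
wake up. Irani and Pruhs~\cite{IP05} asked whether minimum-energy schedules can be found in
polynomial time. For unit jobs that must all be executed, Baptiste~\cite{Bap06} minimized the
number of gaps in time $O(n^7)$, and Baptiste, Chrobak and D\"urr~\cite{BCD12} brought this down
to $O(n^4)$. Demaine et al.~\cite{DGHSZ13} treated several processors. Chrobak, Golin, Lam and
Nogneng~\cite{CGLN21} then studied a whole family of objectives involving gaps. Their principal
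result, Theorem~1 of~\cite{CGLN21}, allows jobs to be rejected: for $\gamma\le n$, a schedule of
maximum throughput among those with at most $\gamma$ gaps can be computed in time $O(\gamma n^6)$.

Our purpose is to prove this theorem more simply. Two of its companions follow at little cost.
\begin{itemize}
\item In Section~\ref{sec:throughput} we maximize throughput, weighted or not, with at most $\gamma$
  gaps. The running time is $O((\gamma+1)^2n^5)$, which is $O(\gamma n^6)$ for $1\le\gamma\le n$.
\item In Section~\ref{sec:mingaps} we deduce that the number of gaps needed to reach a given
  throughput can be minimized in time $O(n^7)$. This is Theorem~2 of~\cite{CGLN21}.
\item In Section~\ref{sec:maxgaps} we adapt the recurrence to maximize the number of gaps in time
  $O(n^5)$. This is Theorem~3 of~\cite{CGLN21}.
\end{itemize}
The results of~\cite{CGLN21} on gap sizes and flow times use other methods, and we do not revisit them.

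The only earlier proof of the throughput theorem that we know is the original one, and it has four
stages. It rewrites the instance so that release times are distinct and deadlines are distinct.
It shifts blocks to the left, to confine all busy slots to a set of size $O(n^2)$. It derives a
recurrence that takes time $O(\gamma^2n^7)$. Finally it gains two factors of $n$ by adding a dummy
job, moving jobs back to the right, and passing to a second recurrence with four branches.

We replace these stages by a single choice: a set of at most $2n$ slots, called \emph{anchors}, read
off from the greedy schedule. Splitting only at an anchor or at the last slot of the current
interval loses nothing. This one restriction makes both the table and each maximization small, so
the plain recurrence is already fast enough. The instance is never modified, and there is no dummy
job and no second recurrence.

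Several ingredients are borrowed. Splitting a schedule at the job with the latest deadline is
Baptiste's idea~\cite{Bap06}, and it also underlies~\cite{BCD12,CGLN21}. That the job after the split
runs at its release time is observed in~\cite{CGLN21}, and an $O(n^5)$ algorithm for gap
minimization based on restricting split points is sketched in~\cite[Section~3]{BCD12}.
Lemma~\ref{lem:canonical}(b) below extends to equal release times the shifting lemma
of~\cite{CGLN21}, which is credited there to~\cite{BCD12}. The greedy slots appear in~\cite{CGLN21} as
well, as modified release times for the flow-time problems. Everything we use is proved here.


\section{Preliminaries}
\label{sec:prelim}

Time slots are integers. Job $j\in\{1,\dots,n\}$ has an integer release time $r_j$, an integer
deadline $d_j$ and a real weight $w_j$. We number the jobs so that $d_1\le\dots\le d_n$, and we allow
ties of every kind. A \emph{schedule} $S$ gives some of the jobs distinct slots $S_j\in[r_j,d_j]$; for
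the other jobs we put $S_j=\infty$. Its \emph{weight} is the total weight of the scheduled jobs. When
all $w_j=1$ this is the throughput. Running times count arithmetic operations and comparisons.

A slot is \emph{busy} if it holds a job and \emph{idle} otherwise. A \emph{block} is a maximal run of
busy slots, and a \emph{gap} is the run of idle slots between two neighboring blocks. For $u<v$, possibly
infinite, $(u,v)$ denotes the set of slots strictly between $u$ and $v$. An \emph{idle run in
$(u,v)$} is a maximal run of idle slots within this set. Counting the two unbounded runs, a schedule has
at most $\gamma$ gaps exactly when it has at most $\gamma+2$ idle runs in $(-\infty,\infty)$.

\paragraph{Anchors.}
Ignore the deadlines and run all $n$ jobs greedily, never idling while a released job is waiting. Let
$P$ be the set of the $n$ slots used. (If $\rho_1\le\dots\le\rho_n$ are the sorted release times,
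these slots are $p_1=\rho_1$ and $p_i=\max(\rho_i,\,p_{i-1}+1)$.) Then
\begin{equation}
\text{if $b\notin P$ and $x<b$, fewer than $b-x$ jobs are released in $(x,b]$.}
\label{eq:sparse}
\end{equation}
Indeed, the greedy processor is idle at $b$, so it has run all these jobs in the $b-x-1$ slots of
$(x,b)$. Taking $x=b-1$ shows that $P$ contains every release time. The set of \emph{anchors} is
\[
A=\{\,t : t\in P \text{ or } t+1\in P\,\},\qquad |A|\le 2n .
\]

\paragraph{A canonical schedule.}
Fix $\gamma\ge0$, and call a schedule \emph{optimal} if it has maximum weight among the schedules with
at most $\gamma$ gaps.

\begin{lemma}\label{lem:canonical}
Some optimal schedule $S^*$ has the following properties.
\begin{itemize}
\item[(a)] If jobs $j<k$ are both scheduled and $S^*_k<S^*_j$, then $r_j>S^*_k$.
\item[(b)] The last slot of every block is in $P$.
\end{itemize}
\end{lemma}

\begin{proof}
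Take the optimal schedule whose vector $(S^*_1,\dots,S^*_n)$ is lexicographically smallest.

If (a) fails then $r_j\le S^*_k<S^*_j\le d_j\le d_k$, so $j$ and $k$ can trade slots. This keeps the
weight and the gaps and makes the vector smaller, a contradiction.

Suppose that (b) fails for a block $[a,b]$. We walk an idle slot $x$ through the block, starting from
$x=a-1$. While $x<b$, the slots of $(x,b]$ hold $b-x$ jobs, all released by time $b$.
By~\eqref{eq:sparse}, one of them is released by time $x$. Move that job back to $x$, and let $x$ be the
slot it has vacated. When $x$ reaches $b$, the jobs of the block fill $[a-1,b-1]$. The weight is the
same, the number of gaps has not grown, and the vector is smaller because every move was to an earlier
slot. This is again a contradiction.
\end{proof}


\section{Maximizing Throughput under a Gap Budget}
\label{sec:throughput}

For $0\le k\le n$, $u<v$ and $g\ge0$, a \emph{$(k,u,v,g)$-schedule} is a schedule that uses only jobs
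$j\le k$ with $r_j>u$, uses only slots of $(u,v)$, and has at most $g$ idle runs in $(u,v)$. We are
looking for a heaviest $(n,-\infty,\infty,\gamma+2)$-schedule.

\paragraph{The recurrence.}
Job $k$ is either left out, or placed in a slot $t$ that splits the interval in two. Accordingly, let
$\Thput_0(u,v,g)=0$ if $g\ge1$ or $(u,v)$ is empty, and $\Thput_0(u,v,g)=-\infty$ otherwise. For
$k\ge1$ let
\begin{equation}
\Thput_k(u,v,g)=\max\Bigl\{\,\Thput_{k-1}(u,v,g),\;\;
  \max_{t,\,h}\,\bigl[\Thput_{k-1}(u,t,h)+w_k+\Thput_{k-1}(t,v,g-h)\bigr]\Bigr\},
\label{eq:rec}
\end{equation}
where $0\le h\le g$ and $t$ ranges over the slots with
\begin{equation}
u<r_k\le t\le d_k,\qquad t<v,\qquad t\in A\cup\{v-1\}.
\label{eq:range}
\end{equation}
A maximum over an empty range is $-\infty$.

To see what $v-1$ is for, take two jobs with windows $[0,0]$ and $[10,10]$ and nine jobs with window
$[-20,20]$. Scheduling all of them without a gap puts the nine jobs in slots $1,\dots,9$, of which only
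$9$ is an anchor. The recurrence splits at $9$ and then reaches $8,7,\dots,1$ in turn as $v-1$.

We do not need every entry of $\Thput$ to be optimal for its subproblem. It is enough that the
entries are attainable and that they keep up with the schedule $S^*$ of Lemma~\ref{lem:canonical}.

\begin{lemma}\label{lem:rec}
For all $k,u,v,g$ the following hold.
\begin{itemize}
\item[(i)] If $\Thput_k(u,v,g)$ is finite, it is the weight of some $(k,u,v,g)$-schedule.
\item[(ii)] If the part of $S^*$ in $(u,v)$ is a $(k,u,v,g)$-schedule, its weight is at most
  $\Thput_k(u,v,g)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ only the empty schedule is available, and both claims follow from
the definition of $\Thput_0$. Let $k\ge1$.

(i) If the first term of~\eqref{eq:rec} attains the maximum, apply induction. Otherwise take the
schedules that induction provides for $(u,t)$ and $(t,v)$, and put job $k$ in slot $t$. The jobs on the
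left are released before $t$, because they run before $t$, and the jobs on the right are released
after $t$. So no job is used twice. All jobs used are released after $u$, and there are at most
$h+(g-h)$ idle runs.

(ii) If this part of $S^*$ does not contain job $k$, apply induction to the first term
of~\eqref{eq:rec}. Otherwise let $t=S^*_k$, and let $h$ be the number of idle runs of $S^*$ in $(u,t)$.
The part of $S^*$ in $(u,t)$ is a $(k-1,u,t,h)$-schedule. By Lemma~\ref{lem:canonical}(a), the jobs in
$(t,v)$ are released after $t$, so they form a $(k-1,t,v,g-h)$-schedule. Induction now gives the
claim, provided that $t$ satisfies~\eqref{eq:range}.

Only the last condition of~\eqref{eq:range} needs checking. Suppose that $t\ne v-1$, so that
$t+1\in(t,v)$. If slot $t+1$ is idle, then $t$ ends a block, and $t\in P$ by
Lemma~\ref{lem:canonical}(b). If it is busy, its job is released after $t$, hence exactly at $t+1$, and
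$t+1\in P$. In both cases $t$ is an anchor.
\end{proof}

\paragraph{Algorithm \Alg.}
Sort the jobs and compute $A$. Evaluate $\Thput_n(-\infty,\infty,\gamma+2)$ recursively, storing each
entry when it is first computed. Then follow the maximizing choices to assemble a schedule, as in the
proof of Lemma~\ref{lem:rec}(i).

\medskip
This schedule has at most $\gamma$ gaps. By Lemma~\ref{lem:rec}(ii) with $(u,v)=(-\infty,\infty)$, it
is at least as heavy as $S^*$, so it is optimal.

For the running time, observe that a recursive call keeps the right end $v$, replaces it by an anchor,
or decreases it by one. The recursion has depth $n$, so $v$ is always $\infty$ or $q-i$ with $q\in A$ and
$0\le i\le n$. The left end $u$ is $-\infty$ or an anchor, unless $u=v-1$, in which case the interval is
empty and is never split. Thus only $O(n^3)$ pairs $(u,v)$ occur, and we can address them in an array by
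$u$, $q$ and $i$. Together with $k$ and $g$, this gives $O((\gamma+1)n^4)$ entries. Each entry is a
maximum over at most $2n+1$ values of $t$ and $\gamma+3$ values of $h$. We have proved the main theorem.

\begin{theorem}\label{thm:throughput}
Given $n$ unit jobs with release times, deadlines and weights, and a budget $\gamma\ge0$,
Algorithm~\Alg{} finds a schedule of maximum weight among those with at most $\gamma$ gaps, in time
$O((\gamma+1)^2n^5)$. For $1\le\gamma\le n$ this is $O(\gamma n^6)$.
\end{theorem}

\paragraph{A remark on weights.}
The weighted version is also stated in~\cite{CGLN21}. However, the step that makes release times
distinct preserves only the possible sets of busy slots, and it can change the optimal weight. For
example, take windows $[1,1]$, $[1,2]$, $[2,2]$ with weights $1,2,2$. Breaking the tie in release times
shrinks the second window to $[2,2]$ and lowers the optimum from $4$ to $3$. The proof above has no such
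step, so it covers weights directly.


\section{Minimizing the Number of Gaps for a Target Throughput}
\label{sec:mingaps}

Now we are given a target $m$, and we want a schedule of weight at least $m$ with as few gaps as
possible. Run Algorithm~\Alg{} for $\gamma=0,1,\dots,n-1$, and stop as soon as the weight found is at
least $m$. If this never happens then no schedule reaches the target, since none has more than $n-1$
gaps. Recurrence~\eqref{eq:rec} does not mention $\gamma$, so the stored entries can be kept from one
run to the next, and the time bound for the last run covers all of them.

\begin{theorem}\label{thm:mingaps}
In time $O(n^7)$ one can find a schedule with the fewest gaps among those of weight at least $m$, or
report that there is none. If the optimum has $g^*$ gaps, the time is $O((g^*+1)^2n^5)$.
\end{theorem}


\section{Maximizing the Number of Gaps}
\label{sec:maxgaps}

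In this section we assume that all $n\ge1$ jobs can be scheduled, and we want to schedule them all with
as many gaps as possible. The argument of Section~\ref{sec:throughput} applies once we change the
canonical schedule and the anchors.

\begin{lemma}\label{lem:maxgaps}
Among the schedules of all jobs with the most gaps, there is one, $S^\circ$, that has property~(a) of
Lemma~\ref{lem:canonical} and in which every job $k$ runs at $d_k$ or is followed by a busy slot at
distance one or two.
\end{lemma}

\begin{proof}
Choose $S^\circ$ so that $(S^\circ_n,\dots,S^\circ_1)$ is lexicographically largest. The exchange in the
proof of Lemma~\ref{lem:canonical}(a) would make this vector larger, so (a) holds. If $k$ runs at
$t<d_k$ and both $t+1$ and $t+2$ are idle, move $k$ to $t+1$. It now forms a block by itself, so the
number of blocks has not dropped, and the vector is larger. This is a contradiction.
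\end{proof}

Let $A'$ consist of the at most $3n$ slots $d_j$, $r_j-1$ and $r_j-2$. The \emph{score} of a schedule in
$(u,v)$ is $n$ times the number of its jobs, plus the number of its idle runs in $(u,v)$. Let
$\Score_0(u,v)$ be $0$ if $(u,v)$ is empty and $1$ otherwise, and let
\[
\Score_k(u,v)=\max\Bigl\{\,\Score_{k-1}(u,v),\;\;
  \max_{t}\,\bigl[\Score_{k-1}(u,t)+n+\Score_{k-1}(t,v)\bigr]\Bigr\},
\]
where $u<r_k\le t\le d_k$, $t<v$ and $t\in A'\cup\{v-1,v-2\}$.

Scores add up across a busy slot. Hence Lemma~\ref{lem:rec} carries over, with score in place of
weight, $S^\circ$ in place of $S^*$, and no bound $g$. The only step of its proof that changes is the
check that $t=S^\circ_k$ is allowed. Suppose that $t\notin\{d_k,v-1,v-2\}$. By Lemma~\ref{lem:maxgaps},
some job runs at $t+1$ or $t+2$, and this slot is in $(t,v)$. By property~(a) the job is released after
$t$, hence at $t+1$ or $t+2$. So $t\in A'$.

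Therefore $\Score_n(-\infty,\infty)$ yields a schedule that scores at least as much as $S^\circ$, and so
at least $n^2+2$. A schedule that omits a job scores at most $n(n-1)+n=n^2$. Thus the schedule found
contains all jobs and has as many gaps as $S^\circ$.

In the recursion, $v$ is $\infty$ or $q-i$ with $q\in A'$ and $0\le i\le2n$, and
$u\in A'\cup\{-\infty,v-1,v-2\}$. There are $O(n^4)$ entries, each computed in time $O(n)$.

\begin{theorem}\label{thm:maxgaps}
If all $n$ jobs can be scheduled, a schedule of all of them with the maximum number of gaps can be
found in time $O(n^5)$.
\end{theorem}


\section{Final Comments}
\label{sec:final}

In all three problems, the running time comes from one fact: the job with the latest deadline in a
subproblem sits either at one of $O(n)$ fixed slots or next to the right end of the interval. The
right end is the only parameter that takes quadratically many values. When all jobs must be scheduled
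with the fewest gaps, Baptiste, Chrobak and D\"urr~\cite{BCD12} remove this parameter by turning it into
the value of the dynamic program. We do not know whether a similar inversion saves a factor of $n$ in
Theorem~\ref{thm:throughput}, particularly when jobs have weights.


\begin{thebibliography}{9}

\bibitem{Bap06}
P.~Baptiste.
Scheduling unit tasks to minimize the number of idle periods: a polynomial time algorithm for offline
dynamic power management.
In \emph{Proc.\ 17th ACM-SIAM Symposium on Discrete Algorithms}, pages 364--367, 2006.

\bibitem{BCD12}
P.~Baptiste, M.~Chrobak and C.~D\"urr.
Polynomial-time algorithms for minimum energy scheduling.
\emph{ACM Transactions on Algorithms} 8(3), Article~26, 2012.
Section numbers refer to arXiv:0908.3505.

\bibitem{CGLN21}
M.~Chrobak, M.~Golin, T.-W.~Lam and D.~Nogneng.
Scheduling with gaps: new models and algorithms.
\emph{Journal of Scheduling} 24:381--403, 2021.
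Theorem numbers and all comments refer to arXiv:1410.7092.

\bibitem{DGHSZ13}
E.~D.~Demaine, M.~Ghodsi, M.~Hajiaghayi, A.~S.~Sayedi-Roshkhar and M.~Zadimoghaddam.
Scheduling to minimize gaps and power consumption.
\emph{Journal of Scheduling} 16(2):151--160, 2013.

\bibitem{IP05}
S.~Irani and K.~R.~Pruhs.
Algorithmic problems in power management.
\emph{ACM SIGACT News} 36(2):63--76, 2005.

\end{thebibliography}

\end{document}
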